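# Infinitely Many Conserved Charges for the Deformed Minimal Models on Hyper-Elliptic Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the unitary minimal models on hyper-elliptic surfaces, deformed by the untwisted fields $\Phi_{1,2}\otimes\Phi_{1,2}$ ($p\ge3$) and $\Phi_{2,1}\otimes\Phi_{2,1}$ ($p\ge4$). We prove that each has infinitely many commuting local integrals of motion which stay non-zero when all null vectors are set to zero. The same holds for the $\Phi_{1,2}$, $\Phi_{2,1}$ and $\Phi_{1,3}$ deformations of every non-trivial Virasoro minimal model other than the Ising model. The proof is arithmetic. Modulo a prime $\ell$, the charge of spin $\ell$ acts on degenerate primary fields as the $\ell$-th power of the momentum, and the $\ell$-curvature of a hypergeometric equation detects this power.

## 1 Introduction

Since the work of Zamolodchikov [1], a perturbed conformal field theory (CFT) has been called integrable when it keeps infinitely many commuting local charges. His counting argument usually produces only the first few. Apikyan and Efthimiou [2] applied it to untwisted deformations of the minimal models on hyper-elliptic surfaces (HESs). Deformations which couple the two sheets were found by Vaysburd [3] and related to affine Toda theories by LeClair, Ludwig and Mussardo [4].

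For Toda theories, Feigin and Frenkel [5] constructed infinitely many charges at generic coupling. A minimal model, however, is a quotient by null vectors, and a charge can vanish in the quotient [6,7]. In the models $M(2,q)$ infinitely many do [8]. The generic theorem therefore guarantees, for a given minimal model, only the finitely many charges below the first null level.

In this letter we show that infinitely many charges survive, and we give an explicit infinite set of their spins.

## 2 CFT on HESs

Let $p,q\ge2$ be coprime, in either order, and put $t=p/q$. The minimal model $M(p,q)$ has primary fields $\Phi_{n,m}$, with $0<n<p$ and $0<m<q$, of weights
$$h_{n,m}=\frac{(n-mt)^2-(1-t)^2}{4t}.$$
The unitary series is $q=p+1$. Exchanging $p$ and $q$ exchanges the labels $n$ and $m$.

On a HES there is one copy of the model on each sheet, with stress tensors $T_1$ and $T_2$. The monodromy exchanges them. The untwisted primary fields of [2] are $V^{nm}_{n'm'}=\Phi_{n,m}\otimes\Phi_{n',m'}$.

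In the Coulomb gas we use currents $u_i=\partial\varphi_i$ with $u_i(z)u_j(0)\sim\delta_{ij}/z^2$, and
$$T_i=\tfrac12u_i^2+\rho(b)\,u_i',\qquad \rho(a)=\frac a2-\frac1a,\qquad b^2=2t .$$
The screening currents are $e^{b\varphi_i}$. We represent $\Phi_{1,j}$ by $e^{-gb\varphi}$ with $g=(j-1)/2$, and $\Phi_{2,1}$ by $e^{\varphi/b}$.

More generally, let $\alpha=a\nu$ with $\nu$ a unit vector, and put $w=\nu\cdot u$. Then $e^{\alpha\cdot\varphi}$ is a screening current for $T_\alpha=\frac12w^2+\rho(a)w'$.

For a chiral field $J$ of weight $s+1$, write $J_{(0)}\Phi$ for the residue of $J(z)\Phi(0)$. As in [1,5], the charge $\oint J$ is an *integral of motion* of spin $s$ for the deformation $\Phi$ if
$$J_{(0)}\Phi\in\operatorname{im}L_{-1}.\tag{2.1}$$
We call it *non-trivial* if $J$ is not a total derivative in the irreducible vacuum module.

## 3 Integrable Deformations of the CFT on the HESs

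We deform $N$ sheets by $\Phi=\Phi_{1,j}^{\otimes N}$ with $j<q$. Its weight is $\Delta=Nh_{1,j}$. In the following cases the vectors
$$be_1,\ \dots,\ be_N,\qquad \alpha_0=-gb\,(e_1+\dots+e_N)\tag{3.1}$$
are proportional to the simple roots of an affine algebra.

| $N$ | $j$ | algebra | $\Delta-1$ |
|---|---|---|---|
| 1 | 2 | $A_2^{(2)}$ | $3(p-2q)/4q$ |
| 1 | 3 | $A_1^{(1)}$ | $2(p-q)/q$ |
| 1 | 5 | $A_2^{(2)}$ | $3(2p-q)/q$ |
| 2 | 2 | $C_2^{(1)}$ | $(3p-4q)/2q$ |
| 2 | 3 | $D_3^{(2)}$ | $(4p-3q)/q$ |

The deformations $\Phi_{j,1}^{\otimes N}$ are included by exchanging $p$ and $q$.

We use two results of [5, §§4.4, 4.7], both valid at generic coupling.

* **(FF1)** The local charges of spin $s$ which commute with $\oint e^{\alpha\cdot\varphi}$ for all $\alpha$ in (3.1) form a one-dimensional space when $s$ is odd (prime to 6 for $A_2^{(2)}$). These charges commute with each other.
* **(FF2)** For one boson, $\oint e^{a\varphi}$ maps the vacuum Fock space onto the Fock space of $e^{a\varphi}$. Its kernel is the Virasoro vertex algebra generated by $T_a$.

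By (FF2), a density whose screening is a total derivative can be corrected by a total derivative so that its screening vanishes. So for each $\alpha$ in (3.1), a charge in (FF1) has a density built from $T_\alpha$ and the current orthogonal to $\alpha$. Making this correction on one sheet after the other gives a density built from $T_1,\dots,T_N$.

Normalize the charge of spin $s$ so that its coefficients are polynomials in $\mathbb Q[b]$ with no common factor. Let $Q_s$ be its value at $b=\sqrt{2t}$. These are non-zero commuting free-field charges. By Lemma 1 below, they still have densities of the kinds just described.

They also descend to the minimal model. Indeed, $J_{(0)}\Phi=L_{-1}X$ for some $X$ in the Fock space, so $L_{-1}X=0$ modulo the submodule generated from $\Phi$ by the $T_i$. A vector killed by $L_{-1}$ has weight zero, by descending induction on $n$ in $[L_{n+1},L_{-1}]=(n+2)L_n$. For $s\ge3$ the weight $\Delta+s-1$ of $X$ is positive. Hence $X$ lies in the submodule, and (2.1) holds in its irreducible quotient. The same argument applies to the commutators of the charges.

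**Theorem 1.** *Consider any deformation in the table. Let $\ell>2pq$ be a prime such that*
$$\ell\not\equiv\pm p\pmod q\qquad\text{or}\qquad \ell\not\equiv\pm q\pmod p.\tag{3.2}$$
*Then $Q_\ell$ is non-trivial. In particular, the deformation has infinitely many non-trivial commuting integrals of motion whenever $\{p,q\}$ is neither $\{2,3\}$ nor $\{3,4\}$.*

The last sentence follows from Dirichlet's theorem, since (3.2) excludes all large primes only when $p,q\in\{2,3,4,6\}$.

**Corollary.** *On a HES with $q=p+1$ and $p\ge4$, each of the relevant deformations*
$$V^{12}_{12},\qquad V^{21}_{21},\qquad V^{11}_{12},\qquad V^{11}_{21},\qquad V^{11}_{13}$$
*has a non-trivial integral of motion, built from the deformed sheets, at every prime spin $\ell>2p(p+1)$ outside four residue classes modulo $p(p+1)$. These integrals commute.*

For two tricritical Ising sheets, for example, the spins are $43,47,53,67,73,\dots$

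We add four comments.

* The series of [2] are the deformations $V^{11}_{nm}$, which leave one sheet untouched. Every polynomial in the stress tensor of that sheet is conserved, for all $n,m$. A count which includes these polynomials does not decide whether the deformed sheet is integrable. Our charges contain none of them.

* For $N=2$ the charges are invariant under the monodromy. By (FF1) they are even or odd under the exchange of sheets, and by Lemma 2 their leading term is even. In the same way the $A_1^{(1)}$ charges are even in $u$.

* The case $p=3$ of $V^{12}_{12}$ follows from the bosonization used in [4]. The chiral algebra of two Ising models contains all even polynomials in one current, and $\sigma\otimes\sigma=e^{\varphi/2}$. The $A_1^{(1)}$ charges at $b=\frac12$ then give a non-trivial integral at every odd spin.

* Condition (2.1) is conservation to first order in the coupling. By the dimensional argument of [1], a correction of order $n\ge2$ requires a field of antiholomorphic weight $1-n(1-\Delta)$ in the $n$-th fusion power of $\Phi$. For $V^{12}_{12}$ this weight is negative, so there is no correction for any $p$. For $V^{21}_{21}$ only the identity family can occur, and only if $n=2p/(p-3)$ is an even integer. This leaves $p=4,6$. Whenever such a resonance is possible, we assert only (2.1).

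## 4 The Conserved Charges Modulo a Prime

Fix a prime $\ell\ge5$ which divides neither $pq(p-q)$ nor the numerator of $\Delta-1$. Let $\mathcal O$ be the ring of integers of $\mathbb Q(\sqrt2,b)$ localized at a prime $\mathfrak m$ above $\ell$, and let $k$ be its residue field.

**Theorem 2.** *After a rescaling, $Q_\ell$ has coefficients in $\mathcal O$ and*
$$Q_\ell\equiv\oint\sum_{i=1}^N\Big(\tau\,u_i^{\ell+1}+u_i\,\partial^{\ell-1}u_i\Big)\pmod{\mathfrak m},\tag{4.1}$$
*where $\tau=\pm1$ is the Legendre symbol $\big(\frac{2pq}{\ell}\big)$.*

Thus the reduction does not depend on $j$, and the sheets decouple in it. We show that both sides of (4.1) lie in a space of dimension at most one.

### Local functionals

We work over a field of characteristic zero with any $s\ge1$, or of characteristic $\ell$ with $s=\ell$. A normally ordered density is a differential polynomial in the $u_i$. The *order* of a monomial is its total number of derivatives.

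Let $\mathcal F$ be the space of densities of weight $s+1$ modulo those whose variational derivatives vanish. If $J$ has degree $n$ in the jets of $u_i$, then
$$nJ\equiv u_i\,\delta J/\delta u_i\pmod{\operatorname{im}\partial}.\tag{4.2}$$
So we divide by total derivatives and, in characteristic $\ell$, by the monomials $u_i^{\ell-1}u_i'$. All of these are reductions of total derivatives in characteristic zero. Hence $\mathcal F$ has the same dimension in both characteristics, and over $k$ it is the reduction of a lattice over $\mathcal O$.

The formula
$$J_{(0)}e^{\alpha\cdot\varphi}=\operatorname{Res}_{z=0}J\big(u(z)+\alpha/z\big)\,e^{\alpha\cdot\varphi(0)}\tag{4.3}$$
uses Taylor coefficients of order less than $s$ only. It is therefore well defined on $\mathcal F$ in characteristic $\ell$ too.

Let $\mathcal V$ be spanned by the ordered normal products of derivatives of $T_\alpha$, multiplied (if $N=2$) by differential monomials in the orthogonal current $v$. Wick's theorem maps its weight $s+1$ part $\mathcal V_{s+1}$ to $\mathcal F$. We denote the image by $W_\alpha$.

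A denominator divisible by $\ell$ can arise only in a term linear in the currents. Such a term is a total derivative and is dropped. Each Wick contraction raises the order by two. Hence a monomial $A(T,v)$ of order $d$ is mapped to
$$A\big(\tfrac12w^2+\rho(a)w',\,v\big)+\text{terms of order}\ \ge d+2.\tag{4.4}$$

**Lemma 1.** *The map $\mathcal V_{s+1}\to\mathcal F$ has rank $\dim\mathcal V_{s+1}-\dim\mathcal V_s$, for every value of $\rho(a)$ and in both characteristics. Every non-zero $Q\in W_\alpha$ has a preimage whose lowest order equals that of $Q$. The same holds for the algebra generated by $T_1,T_2$.*

*Proof.* The substitution $T=w^2/2$ is injective on differential polynomials, because $T^{(m)}=ww^{(m)}+\cdots$ for $m\ge1$. Under it, $\delta/\delta w=w\,\delta/\delta T$.

Let $A$ be the lowest-order part of $J\in\mathcal V_{s+1}$. If $A(w^2/2,v)$ vanishes in $\mathcal F$, then all variational derivatives of $A$ vanish. Its degree in $T$ is at most $(s+1)/2$. By (4.2), $A$ is then a total derivative, up to a multiple of $v^{\ell-1}v'$. Subtracting the corresponding element from $J$ raises its lowest order.

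Repeating this step proves the second statement. It also shows that the kernel is spanned by total derivatives in characteristic zero, and by their reductions in characteristic $\ell$. This gives the rank. The proof for $T_1,T_2$ is identical. ∎

A matrix over a discrete valuation ring whose rank does not drop on reduction has a saturated image. So an integral element of $W_\alpha$ has an integral preimage. Consequently, membership in $W_\alpha$ is preserved both by specializing $b$ and by reducing modulo $\mathfrak m$.

### A reflection identity

Let $\sigma_\nu$ be the reflection $w\mapsto-w$. Let $D_\nu$ be the derivation commuting with $\partial$ and given by $D_\nu u=\nu\,w'/w$. Note that $D_{-\nu}=-D_\nu$. Functionals with denominators are compared through their variational derivatives.

**Lemma 2.** *Let $Q=Q^{[d]}+Q^{[d+1]}+\cdots\in W_\alpha$ be expanded by order, with $Q^{[d]}\ne0$. Then*
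$$\sigma_\nu Q^{[d]}=Q^{[d]},\qquad (1-\sigma_\nu)\,Q^{[d+1]}=2\rho(a)\,D_\nu Q^{[d]}.\tag{4.5}$$

*Proof.* Choose a preimage $A_d+A_{d+1}+\cdots$ as in Lemma 1. By (4.4),
$$Q^{[d]}=\oint A_d(w^2/2,v),\qquad Q^{[d+1]}=\oint A_{d+1}(w^2/2,v)+\rho(a)\oint w'\,\frac{\delta A_d}{\delta T}.$$
The last term is odd in $w$ and equals $\rho(a)D_\nu Q^{[d]}$. The other terms are even. ∎

### The Frobenius charge

In characteristic $\ell$, for one boson and $a\ne0$, define
$$U_a(u)=a^{\ell-1}u^{\ell+1}+\tfrac12\big(1+a^{2\ell-2}\big)\,u\,u^{(\ell-1)}.$$

**Lemma 3.** *If $\gamma^\ell=a^{\ell-1}\gamma$, then $(U_a)_{(0)}e^{\gamma\varphi}=\partial^\ell e^{\gamma\varphi}$. Moreover, $U_a\in W_a$.*

*Proof.* We have $(u+\gamma/z)^{\ell+1}=(u^\ell+\gamma^\ell z^{-\ell})(u+\gamma/z)$ and $(\ell-1)!=-1$. So the residues (4.3) of $u^{\ell+1}$ and of $uu^{(\ell-1)}$ are
$$\gamma u^\ell-\gamma^\ell u^{(\ell-1)}\qquad\text{and}\qquad 2\gamma u^{(\ell-1)}.$$
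The residue of $U_a$ is therefore $\gamma^\ell u^\ell+\gamma u^{(\ell-1)}$. By Jacobson's formula this equals $(\partial+\gamma u)^\ell\,1$, which proves the first claim.

For the second claim we may take $a$ transcendental, by Lemma 1. Let $\Sigma$ send $J\in\mathcal F$ to $J_{(0)}e^{a\varphi}$ modulo total derivatives. We have just seen that $U_a\in\ker\Sigma$.

Also $W_a\subset\ker\Sigma$. This holds in characteristic zero because $e^{a\varphi}$ is a screening current. It survives reduction because $\partial+au$ remains injective.

Let $P(n)$ be the number of partitions of $n$. The source of $\Sigma$ has dimension $P(\ell+1)-P(\ell)$, and its target has dimension $P(\ell)-P(\ell-1)$. By Lemma 1 the difference is $\dim W_a$. It thus suffices to show that $\Sigma$ is onto.

In the variable $y=au$, the map $a^{-2}\Sigma$ is polynomial in $a^2$. At $a=0$ it is
$$J\longmapsto\frac{\delta J}{\delta y}\equiv\sum_{m\ge0}\frac{\partial J}{\partial y^{(m)}}\,(\partial+y)^m1\pmod{\operatorname{im}(\partial+y)}.$$
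The term $m=0$ lowers the number of factors by one, and no other term lowers it. This term is onto, since no monomial of weight $\ell$ has exactly $\ell-1$ undifferentiated factors. By triangularity the map is onto at $a=0$, and hence for transcendental $a$. ∎

### Uniqueness

**Lemma 4.** *Over $k$, a non-zero $Q$ which lies in $W_\alpha$ for all $\alpha$ in (3.1) contains $u_1^{\ell+1}$ with a non-zero coefficient. Hence these spaces intersect in dimension at most one.*

*Proof.* Let $d$ be the lowest order of $Q$. We first show that $Q^{[d]}$ is conserved by a first-order flow.

If $N=1$, compare (4.5) for $\nu=1$ and $\nu=-1$. Since $b\rho(b)+b\rho(gb)=(\Delta-1)/g\ne0$, the functional $Q^{[d]}$ is conserved by
$$\dot u=u'/u.\tag{4.6}$$

Now let $N=2$, so that $\alpha_0=a\nu$ with $\nu=-(e_1+e_2)/\sqrt2$ and $a=\sqrt2\,gb$. Write $\sigma_i,D_i$ for $\sigma_{e_i},D_{e_i}$.

By Lemma 2, $Q^{[d]}$ is even in each current and symmetric in the two. Since $Q^{[d+1]}$ has one factor fewer, $\sigma_2Q^{[d+1]}=-\sigma_1Q^{[d+1]}$. Adding the identities (4.5) for $e_1$ and $e_2$ gives
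$$Q^{[d+1]}=\rho(b)(D_1+D_2)Q^{[d]}.$$
This is odd under $\sigma_\nu$, which sends $e_1,e_2$ to $-e_2,-e_1$. The identity (4.5) for $\nu$ becomes
$$\big[\rho(b)(D_1+D_2)-\rho(a)D_\nu\big]Q^{[d]}=0.$$
In other words, $Q^{[d]}$ is conserved by
$$\dot u_i=\beta\,\frac{u_i'}{u_i}+\kappa\,\frac{u_1'+u_2'}{u_1+u_2},\qquad \beta=t-1,\quad \kappa=gt-\frac1{2g}.$$
By our choice of $\ell$, both $\beta$ and $\mu=\beta+\kappa=(\Delta-1)/2g$ are non-zero in $\mathbb F_\ell$.

Write $u=u_1$ and $v=u_2$. Average the flow with its conjugate under $\sigma_2$, and expand in $v$. The part $R$ of $Q^{[d]}$ of lowest degree $e$ in the jets of $v$ is then conserved by the leading flow
$$\dot u=\mu\,u'/u,\qquad \dot v=\kappa\,(v/u)'.\tag{4.7}$$

*We claim that $e=0$.* Suppose that $e>0$. As $e$ is even and at most $\ell+1$, it is invertible. So $G=\delta R/\delta v\ne0$ by (4.2).

Let $D$ be the derivation (4.7) and put $\mathcal D=uD-\kappa\partial$. The variational derivative of the conservation law with respect to $v$ reads $\mathcal DG=0$.

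Choose an integer $n\equiv\kappa/\beta$. Direct computation gives
$$\mathcal D(u^nv)=0,\qquad[\mathcal D,u^n\partial]=-u^{n-1}u'\,\mathcal D.$$
Hence $\mathcal D$ kills all $r_m=(u^n\partial)^m(u^nv)$. With $u$ inverted, take the $u^{(m)}$ and the $r_m$ as coordinates. We have
$$\mathcal Du^{(m)}=\beta u^{(m+1)}+\text{a function of }u,\dots,u^{(m)}.$$
If $m$ were the largest index with $\partial G/\partial u^{(m)}\ne0$, differentiating $\mathcal DG=0$ in $u^{(m+1)}$ would give a contradiction. So all these partial derivatives vanish, and every derivation which kills the $r_m$ kills $G$.

One such derivation multiplies a monomial by $\deg_u-n(\deg_v+\text{order})$. If $f$ is the degree of $R$ in the jets of $u$, we obtain
$$f\equiv n(e-1+d)\pmod\ell.$$
Counting weights gives $f+e-1+d=\ell$. Therefore $f\mu/\beta\equiv0$, and since $0\le f<\ell$ we get $f=0$.

Thus even the part of $Q^{[d]}$ of lowest degree in $v$ contains no $u$. So $Q^{[d]}$ depends on $v$ alone, which contradicts its symmetry. This proves the claim.

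For both values of $N$ we now have a non-zero functional of $u$ alone, of order $d$, conserved by (4.6). By Lemma 1 it equals $\oint A(T)$ with $T=u^2/2$. Let $h\ge1$ be the degree of $A$, so that $2h+d=\ell+1$.

The polynomial $K=\delta A/\delta T$ is non-zero. Let $D$ now denote the derivation (4.6), and put $\mathcal D_0=uD-\partial$. Conservation says that $\mathcal D_0(uK)=0$. Since $\mathcal D_0u=0$, we get $\mathcal D_0K=0$. Furthermore,
$$\mathcal D_0T^{(m)}=-c_m\frac{T'}{2T}\,T^{(m)}+\cdots,\qquad c_0=0,\quad c_1=1,\quad c_m=m+1\ \ (m\ge2).$$
The omitted terms occur only for $m\ge2$, and involve only the $T^{(i)}$ with $i<m$.

Order monomials lexicographically, with higher derivatives first. Let $\prod_m(T^{(m)})^{n_m}$ be the leading monomial of $K$. Then $\sum_mc_mn_m\equiv0\pmod\ell$. As $K$ has order $d$ and degree $h-1$,
$$d\le\sum_mc_mn_m\le d+h-1=\ell-h<\ell.$$
Hence $d=0$, and the functional is a non-zero multiple of $\oint u^{\ell+1}$. ∎

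*Proof of Theorem 2.* Rescale $Q_\ell$ to be integral with non-zero reduction. By Lemma 1 the reduction lies in every $W_\alpha$ with $\alpha$ in (3.1).

Since $b^{\ell-1}=\tau$ in $k$, the right side of (4.1) is $\sum_iU_b(u_i)$. By Lemma 3 it lies in each $W_{be_i}$. It also lies in $W_{\alpha_0}$. For $N=1$ this holds because $g^{\ell-1}=1$. For $N=2$, put $\epsilon=2^{(\ell-1)/2}=\pm1$. Then
$$u_1^{\ell+1}+u_2^{\ell+1}=\epsilon\,(w^{\ell+1}+v^{\ell+1}),\qquad a^{\ell-1}=\epsilon\tau,$$
so the sum equals $U_a(w)+U_a(v)$.

By Lemma 4 the two sides of (4.1) agree up to a unit, which we absorb into $Q_\ell$. ∎

## 5 The Non-Triviality of the Charges

We now prove Theorem 1. Condition (3.2) excludes the Ising model, which is the only case in the table with $\Delta=1$. The table then shows that a prime $\ell>2pq$ satisfies the assumptions of Section 4.

Suppose first that $\ell\not\equiv\pm p\pmod q$, which forces $q\ge5$. Assume that $Q_\ell$ is trivial. We derive a contradiction by applying it to $\Psi=\Phi_{1,2}$.

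### Action on a degenerate field

If $N=2$, place the vacuum on the second sheet and project the result onto it. Only the part of the density built from $T_1$ contributes. By Theorem 2 and Lemma 1, this part is represented by a Virasoro density $J$ over $\mathcal O$ whose image in $\mathcal F$ reduces to $U_b$. By assumption, $J_{(0)}\Psi=0$ in the irreducible module.

Consider the Verma module of $\Psi$ modulo the relation $L_{-1}^2\Psi=tL_{-2}\Psi$. Let $\Lambda$ be the $\mathcal O$-span of its basis
$$L_{-n_1}\cdots L_{-n_r}L_{-1}^{\varepsilon}\Psi,\qquad n_1\ge\dots\ge n_r\ge2,\quad\varepsilon\in\{0,1\}.$$
This lattice is stable under all $L_n$, and hence under $J_{(0)}$.

At level $\ell$, the map from $\Lambda$ to the Fock space of $e^{-b\varphi/2}$ stays injective modulo $\mathfrak m$. Indeed, up to a unit, the term of highest degree in the image of a basis vector is $u^\varepsilon\prod_i(u^2)^{(n_i-2)}$. These terms are linearly independent, as in Lemma 1. Lemma 3 with $\gamma=-b/2$ therefore gives
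$$J_{(0)}\Psi-L_{-1}^\ell\Psi\in\mathfrak m\Lambda.\tag{5.1}$$

### Conformal blocks

For $2\le m\le q-2$ and $\xi\in\Lambda$, consider
$$F_\xi(z)=\langle\Phi_{1,m}|\,\Phi_{1,2}(1)\,\xi(z)\,|\Phi_{1,m}\rangle .$$
The fusion rules of the minimal model [12,13] allow both channels $\Phi_{1,m\pm1}$. So there are two independent blocks, and both vanish on every null vector $\xi$.

The two functions $F=F_\Psi$ span the solutions of the BPZ equation $\mathcal LF=0$, with $\mathcal L$ monic of second order. After removing the factor $z^{(m-1)t/2}(1-z)^{t/2}$, this is the hypergeometric equation of
$${}_2F_1\big(t,\ (m+1)t-1;\ mt;\ z\big).\tag{5.2}$$

Let $\mathcal R=\mathcal O[z,z^{-1},(1-z)^{-1}]$. For $n\ge2$ the vector field $x(x-1)(x-z)^{1-n}\partial_x$ vanishes at $0$, $1$ and $\infty$. Its Ward identity reads
$$z(z-1)F_{L_{-n}\xi}+(2z-1)F_{L_{1-n}\xi}+F_{L_{2-n}\xi}=\eta_n F_\xi,$$
where $\eta_n\in\mathcal R$ depends only on $n$ and on the three external weights. Also $F_{L_{-1}\xi}=F_\xi'$.

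Thus $\mathcal L$ has coefficients in $\mathcal R$, and induction on the level gives
$$F_\xi=A_\xi F+B_\xi F',\qquad A_\xi,B_\xi\in\mathcal R,$$
with the same coefficients for both blocks. These coefficients are unique and $\mathcal O$-linear in $\xi$, and they vanish when $\xi$ is null.

Since $J_{(0)}\Psi$ is null, (5.1) shows that the coefficients of $L_{-1}^\ell\Psi$ vanish modulo $\mathfrak m$. So $\partial^\ell$ is right-divisible by $\mathcal L$ over $k(z)$. In other words, $\mathcal L$ has zero $\ell$-curvature.

By Cartier's theorem [14, Theorem 5.1], such an equation has two solutions in $k(z)$ which are independent over $k(z^\ell)$. The exponents of the removed factor lie in $\mathbb F_\ell$, so the same is true of the equation of (5.2). Multiplying by $\ell$-th powers, we may take both solutions to be polynomials.

### Polynomial solutions

Let $A,B,C\in\{0,\dots,\ell-1\}$ be the residues of $-t$, $1-(m+1)t$ and $-mt$. A polynomial solution $\sum f_nz^n$ obeys
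$$(n+1)(n-C)\,f_{n+1}=(n-A)(n-B)\,f_n.\tag{5.3}$$

Split the residues into the intervals $[0,C]$ and $[C+1,\ell-1]$. Suppose that $A$ and $B$ lie in the same one.

On each translate of the other interval, (5.3) makes $f_n$ vanish at the last point and then, going downwards, everywhere. On each translate of the interval containing $A$ and $B$, the $f_n$ are determined by their first value, in the same way for all translates. So all solutions are $k[z^\ell]$-multiples of one polynomial, which contradicts Cartier's theorem.

It remains to choose $m$ so that $A$ and $B$ lie on the same side of $C$. Write $[x]$ for the least positive residue of $x$ modulo $q$, and define $r=[r]$ by $r\ell\equiv p\pmod q$. Then $r$ is prime to $q$, and $r\ne1,q-1$ by hypothesis. Since $\ell>2pq$,
$$qA=r\ell-p,\qquad qC=[mr]\ell-mp,\qquad qB=[(m+1)r]\ell-(m+1)p+q .$$
A strict inequality between two of $r$, $[mr]$, $[(m+1)r]$ therefore implies the same inequality between the corresponding two of $A$, $C$, $B$.

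Put $r'=\min(r,q-r)$ and $m=\lfloor q/r'\rfloor$. Then $2\le m\le q-2$ and $mr'<q<(m+1)r'$. Hence
$$[(m+1)r']<r'<[mr'].$$
If $r=r'$, both $A$ and $B$ are less than $C$. If $r=q-r'$, the inequalities reverse and both are greater. In either case we have the contradiction.

If instead $\ell\not\equiv\pm q\pmod p$, the same argument applies with $\Psi=\Phi_{2,1}$, $\gamma=1/b$, and $p,q$ exchanged. This proves Theorem 1. ∎

## 6 Discussion

We have shown that the affine Toda deformations of one or two sheets keep infinitely many local charges in the minimal model itself.

For the coupled models, Vaysburd [3] constructed the charge of spin 3 and conjectured all odd spins for sufficiently large $p$. The results of [5], and the recent explicit construction of the quantum KdV charges by Zhao [10], concern the algebra before null vectors are removed. Vitchev [11] also specializes the generic charges, and stresses that the irreducible quotients need a separate treatment. Transfer matrices [16] predict the eigenvalues of the charges in minimal models, under analyticity assumptions which we have not needed.

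Several ingredients come from other work. Lemma 2 is the first-order form of the relation between local charges and reflection operators used by Litvinov and Vilkoviskiy [17]. The idea that a charge is fixed by its dispersionless term is familiar from classical evolution equations [18], and Lemma 4 is a version of it in characteristic $\ell$. The analysis of (5.3) is the classical criterion for the curvature of a hypergeometric equation [15]. Equations for conformal blocks modulo a prime were studied in [19]. To our knowledge, the congruence (4.1) and its use against null vectors are new.

The residue classes left out by (3.2) contain the known vanishing charges of prime spin. The null vector of the vacuum module corresponds to spin $pq-p-q$, which lies in one of these classes. For $p=2,3$ that null vector is itself a conserved density [6,7].

Theorem 1 does not decide the primes in these classes, nor composite spins above the null level. It also says nothing about the magnetic Ising model. The exact number of charges at each spin, for which Ambrosino, Runkel and Watts [9] note that they know of no general statement, is not determined here.
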